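# Exact measure of not-completely-positive qubit maps, and its divergence for small positivity domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trace-preserving maps with a nonempty positivity domain are known to form an unbounded set. We grade this set by the fraction $\varepsilon$ of states that a map sends to states, and determine its Hilbert–Schmidt volume at both ends of the scale. The positive qubit maps, unital or not, have volume $4\pi^5/945$. Exactly one tenth of them are therefore completely positive. For every $\varepsilon>0$, the maps that reach the fraction $\varepsilon$ form a compact set. As $\varepsilon\to0$, the largest eigenvalue modulus of their dynamical matrices is $8/(9\varepsilon)+O(1)$, and their volume grows as $\varepsilon^{-6}$. For a $d$-level system the exponent is $2(d^2-1)$.

## I. Introduction

The reduced dynamics of an open system need not be completely positive (CP) when the system is initially correlated with its environment [1,2]. Not-completely-positive (NCP) maps also occur as intermediate maps of non-Markovian evolutions [3]. Such a map may send only some states to states, and these states form its positivity domain. One would like to know how many NCP maps there are in comparison with CP maps.

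Jagadish, Srikanth and Petruccione showed that one third of the positive Pauli maps are CP [4]. In Ref. [5] they considered all *valid* maps, those with a nonempty positivity domain. They proved that the spectra of the dynamical matrices are then unbounded, and argued that a volume measure requires further restrictions. Siudzińska studied the three-parameter Pauli and phase-covariant families, and listed more general maps as an open problem [6,7]. For the full twelve-parameter family of qubit maps, Lovas and Andai found the volume of the CP maps [8]. For positive maps, Szarek, Werner and Życzkowski gave two-sided estimates in every dimension [9]. To our knowledge, the exact volume of the positive qubit maps has not been found, and no volume law is known for maps with a restricted positivity domain.

Here we obtain both. Our first result is that the positive NCP qubit maps have exactly nine times the volume of the CP maps. We then replace the unboundedness theorem of Ref. [5] by sharp rates of divergence, for the spectrum and for the volume. The rate for the volume is found in every dimension, and it determines which powers of the size of the positivity domain give a finite measure on all valid maps.

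Section II fixes the notation and proves two lemmas. Section III gives three examples. The theorems are proved and discussed in Sec. IV, and Sec. V concludes.

## II. Preliminaries

### A. Maps and their volume

A *map* will mean a linear map on $d\times d$ matrices that preserves trace and Hermiticity. Put $n=d^2-1$, and choose traceless Hermitian matrices $\sigma_1,\dots,\sigma_n$ with $\operatorname{tr}\sigma_i\sigma_j=d\,\delta_{ij}$. For $d=2$ we take the Pauli matrices.

The vectors $a\in\mathbb R^n$ for which $(\mathbb 1+a\cdot\sigma)/d$ is a state form a convex body $\mathcal B$. It has the origin in its interior and lies in the ball of radius $R=\sqrt{d-1}$. For a qubit it is the Bloch ball.

A map acts as $\mathcal E(a)=Ta+t$. We identify it with the pair $(T,t)$, so that $\lambda\mathcal E$ means $(\lambda T,\lambda t)$. Its dynamical (Choi) matrix is

$$
B=\frac1d\Big(\mathbb 1\otimes\mathbb 1+\sum_i t_i\,\sigma_i\otimes\mathbb 1+\sum_{i,j}T_{ij}\,\sigma_i\otimes\sigma_j^{\mathsf T}\Big),\tag{1}
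$$

and the map is CP if and only if $B\ge0$ [10]. The terms in Eq. (1) are orthonormal, so the Hilbert–Schmidt volume element is $dT\,dt$.

We use Theorems 1 and 2 of Ref. [8]. They give the twelve-dimensional volume of the CP qubit maps and the nine-dimensional volume of the unital ones:

$$
V_{\rm CP}=\frac{2\pi^5}{4725},\qquad V_{\rm CP}^{\rm unital}=\frac{8\pi^4}{945}.\tag{2}
$$

The volume element used there, $2^7$ times Lebesgue measure in the independent real entries of $B$, is the Hilbert–Schmidt one.

Below, $\|\cdot\|$ is the operator norm, and $c$ denotes positive constants that depend only on $d$.

### B. The size of a positivity domain

**Definition 1 (Positivity fraction).** The positivity domain of $\mathcal E$ is $\mathcal P_{\mathcal E}=\{a\in\mathcal B:\mathcal E(a)\in\mathcal B\}$. The positivity fraction is $p(\mathcal E)=\operatorname{vol}\mathcal P_{\mathcal E}/\operatorname{vol}\mathcal B$.

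Relative volumes of positivity domains have also been used to describe qubit semigroups [11].

**Definition 2 ($\varepsilon$-valid maps).** For $0<\varepsilon\le1$, a map is $\varepsilon$-valid if $p(\mathcal E)\ge\varepsilon$. The volume of the set of these maps is $V_d(\varepsilon)$.

Since $\mathcal P_{\mathcal E}$ is closed, the $1$-valid maps are exactly the positive maps. For a square matrix $T$ with singular values $s_i$, put $w(T)=\prod_i(1+s_i)$.

**Lemma 1.** *Every map satisfies $p(\mathcal E)\le c/w(T)$. If the map is valid, the component $t_i$ of $t$ along the $i$th left singular vector of $T$ satisfies $|t_i|\le R(1+s_i)$.*

Let $a\in\mathcal P_{\mathcal E}$ have components $a_i$ along the right singular vectors. Then $|a_i|\le R$ and $|s_ia_i+t_i|\le R$, which gives the second claim. These inequalities also confine $a_i$ to an interval of length $2R\min(1,1/s_i)\le4R/(1+s_i)$, which gives the first. ∎

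### C. Coordinates on the space of maps

Let $x,y\in\mathbb R^n$ be unit vectors, with surface measures $dx$ and $dy$. The letter $A$ denotes a linear map $x^\perp\to y^\perp$, extended by $Ax=0$. Determinants and singular values involving $A$ refer to these $(n-1)$-dimensional spaces.

**Lemma 2.** *(a) The parametrization*

$$
T=(\tau y-z)x^{\mathsf T}+A,\qquad t=(\lambda-\tau)y+z,\tag{3}
$$

*with $\lambda,\tau\in\mathbb R$ and $z\in y^\perp$, has Jacobian $|\det(\lambda\tau-A^{\mathsf T}A)|$ with respect to $d\lambda\,d\tau\,dz\,dA\,dx\,dy$. For fixed $x,y,\lambda,\tau$, it lists once each map that satisfies*

$$
T^{\mathsf T}y=\tau x,\qquad Tx+t=\lambda y.\tag{4}
$$

*(b) In the coordinates $T=s\,yx^{\mathsf T}+A$ with $\|A\|<s$, integrals over $T$ are computed with*

$$
dT=\tfrac12\det(s^2-A^{\mathsf T}A)\,ds\,dA\,dx\,dy.
$$

Fix $(x,y)$ and choose orthonormal bases that begin with $x$ and $y$. Write

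$$
T=\begin{pmatrix}T_{11}&\alpha^{\mathsf T}\\ \gamma&T'\end{pmatrix},\qquad t=\begin{pmatrix}t_1\\t'\end{pmatrix},\qquad \beta=\gamma+t'.
$$

The linear coordinates $(T_{11}+t_1,\,T_{11},\,t',\,T',\,\alpha,\,\beta)$ preserve volume. Both Eq. (3) and Eq. (4) say that $\alpha=\beta=0$, $T_{11}+t_1=\lambda$ and $T_{11}=\tau$. In Eq. (3) we also have $t'=z$ and $T'=A$.

Now vary $x$ and $y$, keeping the bases fixed. Differentiating Eq. (4) and projecting on $x^\perp$ and $y^\perp$ gives

$$
\dot\alpha=\tau\dot x-A^{\mathsf T}\dot y,\qquad \dot\beta=\lambda\dot y-A\dot x.
$$

The Jacobian matrix is therefore block triangular. Up to sign, its determinant is

$$
\det\begin{pmatrix}\tau&-A^{\mathsf T}\\-A&\lambda\end{pmatrix}=\det(\lambda\tau-A^{\mathsf T}A).
$$

This proves (a). For (b), repeat the calculation without $t$, taking $z=0$ and $\lambda=\tau=s$. Almost every $T$ has a simple largest singular value, and hence exactly two representations, related by $(x,y)\mapsto(-x,-y)$. The area formula [12] gives the claim. ∎

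We also need an integral over real $2\times2$ matrices. For $\nu\ge0$,

$$
I(\nu)=\int_{\|A\|<1}\det(1-A^{\mathsf T}A)^\nu\,dA=\frac{\pi^2}{(\nu+1)(\nu+\frac32)}.\tag{5}
$$

To see this, write the rows of $A$ as $u$ and $(1-uu^{\mathsf T})^{1/2}v$, with $u,v$ in the unit disc. The Jacobian is $(1-|u|^2)^{1/2}$ and the determinant is $(1-|u|^2)(1-|v|^2)$, so the integral factorizes.

## III. Motivating examples

### A. A positive map that fixes a pure state

Take $T=\operatorname{diag}(\kappa,\kappa,\tau)$ and $t=(0,0,1-\tau)$. On the Bloch sphere, with $v=1-a_3\in[0,2]$,

$$
|\mathcal E(a)|^2=1+2(\kappa^2-\tau)v+(\tau^2-\kappa^2)v^2.
$$

The map is thus positive exactly when $\kappa^2\le\tau\le1$. Amplitude damping has $\kappa^2=\tau$. Positivity became a simple condition because we knew a point where the image touches the sphere. Theorem 1 applies this observation to every map.

### B. The inverse of a bit flip

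The unbounded family in Ref. [5] is the intermediate map of two successive CNOT gates. It has $t=0$ and $T=\operatorname{diag}(1,s,s)$, with $s=\sec2\theta\ge1$. The eigenvalues of $B$ are $1\pm s,0,0$. The positivity domain is an ellipsoid with $p=s^{-2}$, so $\|B\|=1+p^{-1/2}$.

### C. A map that is positive on a slab

The spectrum can diverge faster. Let $\mathcal E(a)=(0,0,s(a_3-\frac13))$ with $s\ge\frac32$. The eigenvalues of $B$ are $\frac12\pm\frac s3$ and $\frac12\pm\frac{2s}3$. The positivity domain is the part of the Bloch ball with $|a_3-\frac13|\le1/s$. Hence

$$
p=\frac4{3s}-\frac1{2s^3},\qquad \|B\|=\frac12+\frac{2s}3=\frac8{9p}+O(1).\tag{6}
$$

Theorem 3 shows that this rate, including its constant, is the largest possible.

## IV. Results and Discussion

We begin with the positive maps and then let the positivity domain shrink.

**Theorem 1.** *The positive qubit maps have volume*

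$$
V_2(1)=\frac{4\pi^5}{945}.
$$

*Exactly $1/10$ of this volume consists of CP maps.*

We parametrize each map by the pure input whose output has the longest Bloch vector. Integrating over critical points with a Hessian weight is the Kac–Rice method [13]. The volumes of sets of states were related to their boundaries in Ref. [14].

*Step 1: the maximizing pair.* Define

$$
g(\mathcal E)=\max_{a\in\mathcal B}|\mathcal E(a)|=\max_{|x|=|y|=1}y\cdot(Tx+t).
$$

This is a norm on $\mathbb R^{12}$, and $\mathcal E$ is positive if and only if $g(\mathcal E)\le1$. Each maximizing pair $(x,y)$ gives a subgradient $(yx^{\mathsf T},y)$ of $g$, and this subgradient determines the pair. A norm is differentiable almost everywhere, so almost every map has exactly one maximizing pair. At that pair the Lagrange conditions are Eq. (4), with $\lambda=g(\mathcal E)$. The map therefore has the form (3).

*Step 2: when a critical pair is a global maximum.* By homogeneity we may take $\lambda=1$. We must decide when $1-y'\cdot(Tx'+t)\ge0$ for all unit vectors $x',y'$. Use the stereographic coordinates

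$$
x'=\frac{(|\xi|^2-1)x+2\xi}{|\xi|^2+1},\qquad y'=\frac{(|\eta|^2-1)y+2\eta}{|\eta|^2+1},
$$

with $\xi\in x^\perp$ and $\eta\in y^\perp$. They cover a dense subset of $S^2\times S^2$. By Eq. (3),

$$
Tx'+t=y+\frac{2(A\xi+z-\tau y)}{1+|\xi|^2}.
$$

It follows that

$$
\begin{aligned}
&\tfrac12(1+|\xi|^2)(1+|\eta|^2)\,\big[1-y'\cdot(Tx'+t)\big]\\
&\qquad=1-\tau+|\xi|^2+\tau|\eta|^2-2\eta\cdot(A\xi+z)\\
&\qquad=|\xi-A^{\mathsf T}\eta|^2+\eta^{\mathsf T}(\tau-AA^{\mathsf T})\eta-2\eta\cdot z+1-\tau.
\end{aligned}
$$

Discard the null set of parameters with $\det(\tau-AA^{\mathsf T})=0$. The last expression is then nonnegative for all $\xi,\eta$ if and only if

$$
\tau-AA^{\mathsf T}>0,\qquad z^{\mathsf T}(\tau-AA^{\mathsf T})^{-1}z\le1-\tau.\tag{7}
$$

In particular, $0<\tau\le1$.

*Step 3: integration.* Let $\mathcal E_0$ range over the maps (3) with $\lambda=1$ that satisfy Eq. (7), and put

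$$
d\mu=\det(\tau-A^{\mathsf T}A)\,d\tau\,dz\,dA\,dx\,dy.
$$

By Steps 1 and 2, almost every map is $\lambda\mathcal E_0$ for exactly one $\lambda>0$ and one choice of these parameters. Scaling the seven variables $(\tau,z,A)$ by $\lambda$ contributes $\lambda^7$, and the determinant in Lemma 2(a) contributes $\lambda^4$. The area formula gives

$$
dT\,dt=\lambda^{11}\,d\lambda\,d\mu.\tag{8}
$$

The allowed values of $z$ fill an ellipse of area $\pi(1-\tau)\det(\tau-AA^{\mathsf T})^{1/2}$. Each sphere contributes $4\pi$. Put $A=\sqrt\tau\,\tilde A$ and $\Delta=\det(1-\tilde A^{\mathsf T}\tilde A)$, so that $dA=\tau^2d\tilde A$ and $\det(\tau-A^{\mathsf T}A)=\tau^2\Delta$. After integration over $z$, $x$ and $y$, the measure $\mu$ becomes

$$
16\pi^3\,\tau^5(1-\tau)\,\Delta^{3/2}\,d\tau\,d\tilde A,\qquad 0<\tau<1,\quad\|\tilde A\|<1.\tag{9}
$$

Positivity means $\lambda\le1$. Using Eq. (5), we find

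$$
V_2(1)=\frac1{12}\cdot16\pi^3\cdot\frac1{42}\cdot\frac{2\pi^2}{15}=\frac{4\pi^5}{945}.
$$

By Eq. (2), this equals $10\,V_{\rm CP}$. ∎

The same coordinates show how fast the volume rises once a few inputs are allowed to fail.

**Theorem 2.** *As $\delta\to0^+$,*

$$
V_2(1-\delta)=\frac{4\pi^5}{945}\Big(1+\frac{720\sqrt3}{143}\sqrt\delta+o(\sqrt\delta)\Big).
$$

The positivity domain of $\lambda\mathcal E_0$ is $\{a\in\mathcal B:|\mathcal E_0(a)|\le1/\lambda\}$, which shrinks as $\lambda$ grows. Let $\lambda_\delta\ge1$ be the supremum of those $\lambda$ for which $p(\lambda\mathcal E_0)\ge1-\delta$. By Eq. (8),

$$
V_2(1-\delta)=\frac1{12}\int\lambda_\delta^{12}\,d\mu.
$$

For $\mu$-almost every $\mathcal E_0$, the convex function $|\mathcal E_0(a)|$ attains its maximum on $\mathcal B$ only at $x$. Near $x$, use the volume-preserving coordinates $a=\xi+(\sqrt{1-|\xi|^2}-u)x$, with $\xi\in x^\perp$ and $u\ge0$. Equation (3) gives

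$$
|\mathcal E_0(a)|=1-\tau u-\tfrac12\xi^{\mathsf T}(\tau-A^{\mathsf T}A)\xi+o(u+|\xi|^2).
$$

The region where $u\ge0$ and $\tau u+\frac12\xi^{\mathsf T}(\tau-A^{\mathsf T}A)\xi<r$ has volume $\pi r^2/(\tau^2\sqrt\Delta)$. Hence, as $r\to0^+$,

$$
1-p\big((1+r)\mathcal E_0\big)\sim\frac{3r^2}{4\tau^2\sqrt\Delta},
$$

and therefore

$$
\frac{\lambda_\delta-1}{\sqrt\delta}\longrightarrow\frac2{\sqrt3}\,\tau\,\Delta^{1/4}.
$$

To integrate this limit we need a uniform bound. Since $\tau\le1$,

$$
|\mathcal E_0(a)|\ge y\cdot\mathcal E_0(a)=1-\tau(1-x\cdot a)\ge x\cdot a.
$$

The positivity domain of $\lambda\mathcal E_0$ thus misses a cap of height $k=1-1/\lambda$. The relative volume of this cap is $k^2(3-k)/4\ge k^2/2$. So $1-1/\lambda_\delta\le\sqrt{2\delta}$, and dominated convergence applies.

Under the normalized measure (9), $\tau$ and $\Delta$ are independent. The mean of $\tau$ is $3/4$, and the mean of $\Delta^{1/4}$ is $I(\frac74)/I(\frac32)=120/143$. The coefficient of $\sqrt\delta$ is therefore

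$$
12\cdot\frac2{\sqrt3}\cdot\frac34\cdot\frac{120}{143}=\frac{720\sqrt3}{143}.\qquad∎
$$

We now turn to small positivity domains, in any dimension. Write a map with $T\ne0$ as

$$
T=s\,yx^{\mathsf T}+A,\qquad t=-sh\,y+b,\tag{10}
$$

where $s=\|T\|$, $h\in\mathbb R$ and $b\in y^\perp$. For a valid map, Lemma 1 gives

$$
(1+s)\,w(A)\,p\le c,\qquad s|h|\le R(1+s),\qquad |b_i|\le R\big(1+s_i(A)\big),\tag{11}
$$

where the $b_i$ are the components of $b$ along the left singular vectors of $A$.

**Theorem 3.** *For all $d\ge2$ and $0<\varepsilon\le1$, the $\varepsilon$-valid maps form a compact set on which $\|B\|\le c/\varepsilon$. For a qubit,*

$$
\max_{p(\mathcal E)\ge\varepsilon}\|B\|=\frac8{9\varepsilon}+O(1)\qquad(\varepsilon\to0).
$$

Equation (1) and Lemma 1 give $\|B\|\le c(1+\|T\|)\le c/\varepsilon$. The indicator function $\chi$ of $\mathcal B$ is upper semicontinuous. By Fatou's lemma, so is $\mathcal E\mapsto\int_{\mathcal B}\chi(\mathcal E(a))\,da$. The set is thus closed and bounded.

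For a qubit, Eq. (6) supplies the lower bound. For the upper bound take a maximizing map, with $\varepsilon$ small. The lower bound forces $s\ge c/\varepsilon$. Equation (11) then shows that $A$, $b$ and $h$ are bounded uniformly in $\varepsilon$. By Eq. (1),

$$
B=\frac s2\,(y\cdot\sigma)\otimes(x\cdot\sigma^{\mathsf T}-h)+O(1),\qquad\|B\|=\frac s2(1+|h|)+O(1).
$$

The positivity domain lies in the slab $|x\cdot a-h|\le1/s$. Writing $f_+=\max(f,0)$, we get

$$
\varepsilon\le\frac34\int_{h-1/s}^{h+1/s}(1-u^2)_+\,du\le\frac3{2s}(1-h^2)_++\frac3{2s^2}.
$$

Since $s\varepsilon\ge c$, this gives $s\le\frac3{2\varepsilon}(1-h^2)_++O(1)$. Therefore

$$
\|B\|\le\frac3{4\varepsilon}(1-h^2)_+(1+|h|)+O(1).
$$

The maximum of $(1-h^2)_+(1+|h|)$ is $32/27$, attained at $|h|=\frac13$. This yields the constant $8/9$. ∎

**Theorem 4.** *For every $d\ge2$, as $\varepsilon\to0$,*

$$
V_d(\varepsilon)\sim C_d\,\varepsilon^{-2(d^2-1)}.
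$$

*The constant is finite and positive. With $n=d^2-1$, it is*

$$
C_d=\frac1{4n}\int F^{2n}\,dh\,dA\,db\,dx\,dy,
$$

*where*

$$
F=\frac1{\operatorname{vol}\mathcal B}\int_{x^\perp}\!d\xi\int_{\mathbb R}\!d\zeta\;\chi(hx+\xi)\,\chi(\zeta y+A\xi+b).\tag{12}
$$

In the coordinates (10), the input $(h+\zeta/s)x+\xi$ has output $\zeta y+A\xi+b$. Thus $sp$ is given by Eq. (12) with the first factor replaced by $\chi((h+\zeta/s)x+\xi)$. The integrand vanishes unless $|\xi|\le R$ and $|\zeta|\le R$. For almost every $h$, the set of $\xi$ with $hx+\xi\in\partial\mathcal B$ is null. Dominated convergence then gives $sp\to F$ as $s\to\infty$, for almost every $(x,y,h,A,b)$.

Valid maps with $s\le1$ form a bounded set, so they do not affect the limit. For the others, use Lemma 2(b) and $dt=s\,dh\,db$, and substitute $s=r/\varepsilon$:

$$
\varepsilon^{2n}V_d(\varepsilon)=o(1)+\frac12\int_{D_\varepsilon}r\det(r^2-\varepsilon^2A^{\mathsf T}A)\,dr\,dh\,dA\,db\,dx\,dy.\tag{13}
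$$

Here $D_\varepsilon$ is defined by $r>\varepsilon\max(1,\|A\|)$ and $sp\ge r$. Extended by zero outside $D_\varepsilon$, the integrand converges almost everywhere: to $r^{2n-1}$ where $0<r<F$, and to zero elsewhere.

It remains to dominate the integrand, which is at most $r^{2n-1}$. By Eq. (11), on $D_\varepsilon$ we have $r\le c/w(A)$ and $|h|\le2R$, while $b$ lies in a box of volume $(2R)^{n-1}w(A)$. None of these bounds depends on $\varepsilon$. The integral of $r^{2n-1}$ over the region they define is at most

$$
c\int w(A)^{1-2n}\,dA.
$$

Under Lebesgue measure, the $n-1$ singular values of $A$ have density proportional to $\prod_{i<j}|s_i^2-s_j^2|$ [15]. This product is at most $w(A)^{2(n-2)}$. The last integral is therefore bounded by

$$
c\int\prod_{i=1}^{n-1}(1+s_i)^{-3}\,ds_i<\infty.
$$

We may now pass to the limit in Eq. (13). Integration over $r$ gives $C_d$, which is finite by the same bound. It is positive because $F>0$ whenever $h$, $A$ and $b$ are small. ∎

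For a qubit the integrals over $x$, $y$ and $h$ are elementary. Rescaling $\xi$ and $A$ by $\sqrt{1-h^2}$ produces the factor $\int_{-1}^1(1-h^2)^4dh=256/315$, and

$$
C_2=\frac{432}{35\pi^4}\int_{\mathbb R^{2\times2}\times\mathbb R^2}\Big(\int_{|\xi|\le1}\sqrt{(1-|A\xi+b|^2)_+}\;d\xi\Big)^6dA\,db.
$$

We record some consequences.

1. **A finite measure on all valid maps.** For $q>0$, the measure $p^q\,dT\,dt$ has total mass $q\int_0^1\varepsilon^{q-1}V_d(\varepsilon)\,d\varepsilon$. By Theorem 4, this is finite if and only if $q>2(d^2-1)$, that is, $q>6$ for a qubit. On positive maps the measure agrees with the Hilbert–Schmidt volume. It omits only a null set of valid maps: for fixed $T$, the valid shifts $t$ fill the convex body $\mathcal B-T\mathcal B$, and $p>0$ in its interior.

2. **A prescribed domain.** Let $E$ be an ellipsoid in the Bloch ball with relative volume $v>0$. Composition with an affine bijection $\mathcal B\to E$ takes the maps with $E\subset\mathcal P_{\mathcal E}$ onto the positive maps, with Jacobian $v^3$. These maps therefore have volume $4\pi^5/(945v^3)$, and the fraction $v^3/10$ of them is CP.

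3. **Unital maps.** A unital qubit map is positive if and only if $\|T\|\le1$. By Lemma 2(b), these maps have volume $\frac12(4\pi)^2\cdot\frac19\cdot I(1)=8\pi^4/45$. By Eq. (2), the CP fraction is $1/21$. Neither this value nor the Pauli value $1/3$ is representative of the full family.

4. **Entanglement witnesses.** Consider the two-qubit Hermitian operators $W$ of unit trace that are nonnegative on product vectors. Exactly $1/10$ of them are states, and the other $9/10$ are entanglement witnesses. To prove this we use the reduction to a fixed marginal from Ref. [16]. Fix $\omega=\operatorname{tr}_1W$, which is positive definite for almost every such $W$. Congruence by $\mathbb 1\otimes\omega^{-1/2}$ is an affine bijection from this slice onto the dynamical matrices of positive maps [17]. It takes the states onto the CP maps. Every slice thus has the ratio given by Theorem 1.

5. **The density of valid maps.** Among qubit maps with $|t|^2+\operatorname{tr}T^{\mathsf T}T\le r^2$, the valid fraction tends to $\frac12-\frac1\pi$ as $r\to\infty$. Indeed, $r\mathcal E$ is valid for all large $r$ exactly when $0\in\mathcal E(\mathcal B)$. For $\mathcal E$ uniform in the unit ball of $\mathbb R^{12}$, the kernel of the $3\times4$ matrix $(t\ \,T)$ is a uniformly distributed line. It contains a vector $(1,a)$ with $|a|\le1$ exactly when its angle with the first axis is at most $\pi/4$. The probability of this is $\int_0^{\pi/4}\sin^2\theta\,d\theta\big/\int_0^{\pi/2}\sin^2\theta\,d\theta=\frac12-\frac1\pi$.

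## V. Conclusions

The unboundedness found in Ref. [5] arises only as the positivity domain shrinks to zero volume. Any positive lower bound $\varepsilon$ on its relative volume leaves a compact set. For a qubit, the spectrum then diverges as $8/(9\varepsilon)$ and the volume as $C_2\varepsilon^{-6}$. At the other end of the scale, a uniformly chosen positive qubit map is CP with probability exactly $1/10$.

We have expressed $C_d$ as a convergent integral but have not evaluated it in closed form. The values of $V_2(\varepsilon)$ at intermediate $\varepsilon$, and the exact volume of the positive maps for $d\ge3$, remain open.

## References

[1] P. Pechukas, Phys. Rev. Lett. **73**, 1060 (1994).

[2] T. F. Jordan, A. Shaji and E. C. G. Sudarshan, Phys. Rev. A **70**, 052110 (2004).

[3] Á. Rivas, S. F. Huelga and M. B. Plenio, Phys. Rev. Lett. **105**, 050403 (2010).

[4] V. Jagadish, R. Srikanth and F. Petruccione, *Measure of positive and not completely positive single-qubit Pauli maps*, arXiv:1902.00906.

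[5] V. Jagadish, R. Srikanth and F. Petruccione, *Measure of not-completely-positive qubit maps: the general case*, arXiv:1907.10111.

[6] K. Siudzińska, *Geometry of the Pauli maps and Pauli channels*, arXiv:1909.07722.

[7] K. Siudzińska, *Geometry of phase-covariant qubit channels*, arXiv:2210.17448.

[8] A. Lovas and A. Andai, *Volume of the space of qubit-qubit channels and state transformations under random quantum channels*, arXiv:1708.07387.

[9] S. J. Szarek, E. Werner and K. Życzkowski, *Geometry of sets of quantum maps: a generic positive map acting on a high-dimensional system is not completely positive*, arXiv:0710.1571.

[10] M.-D. Choi, Linear Algebra Appl. **10**, 285 (1975).

[11] N. Diesel, C. Bäcker and W. T. Strunz, *Gaussian and qubit semigroup dynamics beyond GKSL*, arXiv:2610.20258.

[12] H. Federer, *Geometric Measure Theory* (Springer, 1969), Sec. 3.2.

[13] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007).

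[14] S. J. Szarek, I. Bengtsson and K. Życzkowski, J. Phys. A **39**, L119 (2006).

[15] A. Edelman and N. R. Rao, Acta Numerica **14**, 233 (2005).

[16] A. Lovas and A. Andai, J. Phys. A **50**, 295303 (2017).

[17] A. Jamiołkowski, Rep. Math. Phys. **3**, 275 (1972).
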